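\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\es}{\mathsf e}
\newcommand{\done}{\hfill$\square$}
\DeclareMathOperator{\expit}{expit}

\begin{document}
\title{Analysis of Two-Phase Studies without Complete Cases:\\ How Many Covariates Must Be Measured Together?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Summary}\end{center}
Efficiency theory for two-phase studies assumes that some subjects have every covariate measured. Partial questionnaires, limited specimens and consortia of studies with different covariates may supply no such subject. We determine what can then be learned about a binary regression when the covariate distribution is unspecified. Suppose that at most $k$ of $p\ge4$ expensive covariates are measured on any subject. We prove that the logistic model is identified for every bounded, full-rank covariate distribution if and only if $k\ge\lceil p/2\rceil+1$. At this threshold, an explicit estimator has mean squared error of the complete-data order in both sample size and dimension. For $k<p/2$, identification fails at every regular distribution with nonzero effects, and we find the worst-case size of the ambiguity. For general designs, we characterize all unbiased estimating functions and construct a generalized method of moments estimator that attains the semiparametric efficiency bound. Finally, we classify the analytic links and designs that carry any information without complete cases. The critical fraction of covariates is always one of $0,\frac12,\frac23,\frac34,\dots$ or $1$. It is $\frac12$ for the logit link, whereas the probit and complementary log-log links require complete cases.

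\section{Introduction}
In a two-phase study, the outcome and some inexpensive covariates are recorded for a whole cohort, and the expensive covariates for a subsample. The subsample provides \emph{complete cases}, that is, subjects on whom everything is measured. Sometimes there can be none. A stored specimen supports only a few assays, a respondent answers only so many questions, and the studies in a consortium have each measured their own set of risk factors. Partial and split questionnaire designs (Wacholder et al., 1994; Raghunathan and Grizzle, 1995) deliberately give different subsets of the covariates to different subjects. Kundu and Chatterjee (2019) analyzed two-phase logistic regression by the generalized method of moments (GMM), and listed these designs among those for which their estimating equations may have to be changed.

Methods that leave the covariate distribution unspecified usually rest on complete cases. The efficiency theory of Robins, Rotnitzky and Zhao (1994) requires their probability to be bounded away from zero. The efficient estimators of Tao, Zeng and Lin (2017) and Berrett (2024) use a fully observed sample, and generalized meta-analysis (Kundu, Tang and Chatterjee, 2019) uses a reference sample with all covariates. Chatterjee and Li (2010) developed semiparametric estimators for partial questionnaire designs, and Graham, Carone and Rotnitzky (2024) gave general tools for deriving influence functions from fused samples. The closest work is that of Ray Choudhury et al.\ (2026), who obtained minimax rates for logistic regression when each covariate is missing independently. Complete cases are rare in their model, but have positive probability. Their lower bound uses particular logistic models that cannot be told apart from a few covariates, and they raise the question of other nonlinear regressions.

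In this article, we answer two questions that, to our knowledge, have remained open. First, how many covariates must be measured on the same subject? For linear regression pairs suffice, since only second moments are needed. For absolute and hinge losses, a few covariates per subject do not allow arbitrary precision (Bullins, Hazan and Koren, 2016). A Boolean precedent for our answer is the theorem of Birkendorf et al.\ (1998) that noiseless 1-decision lists can be learned exactly when half of the inputs are visible. Second, when estimation without complete cases is possible, how can it be done efficiently?

Our method rests on the factorization of the logistic odds. Cases reweighted by one half of the covariates have the same covariate distribution as controls reweighted by the other half. We show that the resulting equations, together with the usual calibration equations, exhaust the information in the data. This leads to the exact threshold $\lceil p/2\rceil+1$ and to an efficient GMM estimator. We then show that only links that are ratios of exponential polynomials admit equations of this kind. Exponentially reweighted logistic scores were used for measurement error by Huang and Wang (2001), and the logit link has a similar exceptional role in panel data (Chamberlain, 2010).

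Section 2 describes the model, the estimators and the main results. Section 3 applies them to standard links and designs. Regularity conditions are listed in the appendix, and all proofs are in the supplementary material that follows it.

\section{Models and Methods}
\subsection{Model Formulation}
Let $Y$ be a binary outcome, $Z$ a vector of $q$ phase-I covariates with $Z_1=1$, and $X$ a vector of $p\ge2$ expensive covariates. Write $W=(Z^\top,X^\top)^\top$, $\theta=(\alpha^\top,\beta^\top)^\top$ and $d=q+p$. The model is
\begin{equation}\label{model}
\Pr(Y=1\mid W)=\mu(\eta_\theta),\qquad \eta_\theta=\alpha^\top Z+\beta^\top X .
\end{equation}
Until Section 2.4, $\mu(t)=\expit(t)=e^t/(1+e^t)$. The true parameter is $\theta_0$, and $\eta_0=\eta_{\theta_0}$. Covariates are bounded and scaled to lie in $[-1,1]$. Their distribution $F$ is unknown, and may be discrete, continuous or mixed. We call $F$ \emph{full-rank} if $E(WW^\top)$ is nonsingular. For $S\subseteq[p]=\{1,\dots,p\}$, let $S^c$ be its complement and put $u_S=\exp(\beta_S^\top X_S)$.

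\subsection{Sampling Design}
At phase-I, $(Y,Z)$ is observed for $N$ independent subjects. At phase-II, each subject is assigned a set $R\subseteq[p]$, possibly empty, with known probabilities that depend only on $(Y,Z)$. The observation is $O=(Y,Z,R,X_R)$.

The \emph{design} $\D$ is the family of sets of covariates that can be measured together. It is closed under taking subsets, $R$ belongs to $\D$, and each $S\in\D$ has positive probability of being contained in $R$. There are no complete cases when $[p]\notin\D$. The main example is $\D_k=\{S:|S|\le k\}$. For $S\in\D$, define the weight
\[
\rho_S=\frac{\one(S\subseteq R)}{\Pr(S\subseteq R\mid Y,Z)},\qquad\text{so that}\quad E(\rho_S\mid Y,W)=1 .
\]

Two pairs $(\theta,F)$ and $(\theta^*,F^*)$ are \emph{equivalent} if they give the same distribution to $(Y,Z,X_S)$ for every $S\in\D$. No amount of data distinguishes them. This remains so if covariates are chosen sequentially in the light of earlier values, provided $R\in\D$, because the likelihood is then a design factor times the marginal density of what was observed.

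\subsection{Method}
Suppose $S,T\in\D$ and $S\cup T=[p]$. For any function $h$, the \emph{splitting function}
\begin{equation}\label{split}
\big\{\rho_S\,Ye^{-\alpha^\top Z}u_S^{-1}-\rho_T\,(1-Y)\,u_{S^c}\big\}\,h(Z,X_{S\cap T})
\end{equation}
can be computed from $O$. It needs only $X_S$ from a case and only $X_T$ from a control. Its mean given $W$ is $\{1-\mu(\eta_0)\}u_{S^c}(e^{\eta_0-\eta_\theta}-1)h$, which is zero at $\theta_0$ for every $F$.

To obtain a unique root, we need $W$ itself in the role of $h$, and this costs one more covariate. Suppose that $S\cup\{j\}$ and $S^c\cup\{j\}$ belong to $\D$ for every $j$. Let $U_S(O;\theta)$ be the $d$-vector with components
\begin{align*}
&Z_l\big\{\rho_S\,Ye^{-\alpha^\top Z}u_S^{-1}-\rho_{S^c}(1-Y)u_{S^c}\big\},&& l=1,\dots,q,\\
&X_j\big\{\rho_{S\cup\{j\}}Ye^{-\alpha^\top Z}u_S^{-1}-\rho_{S^c\cup\{j\}}(1-Y)u_{S^c}\big\},&& j=1,\dots,p.
\end{align*}
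Under $\D_k$ with $k\ge\lceil p/2\rceil+1$, let $U$ be the average of $U_S$ over all $S$ of size $\lceil p/2\rceil$. At the smallest such $k$, only $O(p^2)$ terms of this average are nonzero for any subject.

Like Ray Choudhury et al.\ (2026), we find the root by projected stochastic approximation. With $\Theta$, $B$ and $\kappa$ as in (RC1), put $c=\kappa e^{-4B}/2$, choose any $\theta^{(0)}\in\Theta$, and set
\begin{equation}\label{sa}
\theta^{(i)}=\mathrm{Proj}_\Theta\Big\{\theta^{(i-1)}+\frac{U(O_i;\theta^{(i-1)})}{c(i+1)}\Big\},\qquad \tilde\theta=\theta^{(N)} .
\end{equation}

\begin{theorem}[Exact Threshold for Logistic Regression]\label{threshold}
Let $p\ge4$ and $\D=\D_k$.
\begin{itemize}
\item[(a)] The parameter $\theta\in\mathbb R^d$ is identified, in the sense that equivalent full-rank pairs always have $\theta=\theta^*$, if and only if $k\ge\lceil p/2\rceil+1$.
\item[(b)] For such $k$, suppose that each subject enters phase-II with probability $\pi(Y,Z)\ge\pi_0>0$ and then receives a uniformly random set of $k$ covariates. Under (RC1), for every $N$,
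\[
E\|\tilde\theta-\theta_0\|^2\le\frac{8e^{10B}}{\pi_0\kappa^2}\,\frac dN .
\]
\end{itemize}
\end{theorem}

The order $d/N$ is the usual one for complete data. The necessity in (a) says that identification fails for some covariate distribution. The next result shows that below $p/2$ it fails for all regular ones.

\begin{theorem}[Failure of Identification]\label{failure}\mbox{}
\begin{itemize}
\item[(a)] Suppose no two sets in $\D$ have union $[p]$, as for $\D_k$ with $k<p/2$. Let $(\theta_0,F)$ satisfy (RC3) and (RC4). Then for every $\theta^*$ in a neighbourhood of $\theta_0$ there is an $F^*$ satisfying (RC3) such that $(\theta^*,F^*)$ is equivalent to $(\theta_0,F)$.
\item[(b)] Let $\Delta(k,p)$ be the supremum of $\|\theta-\theta^*\|$ over pairs equivalent under $\D_k$ that both have parameter of $\ell_1$ norm at most $B$ and $E(WW^\top)\succeq\frac12I$. For $p>2k$,
\[
\log\Delta(k,p)=-2k\log k+O(k),
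\]
where the implied constant depends only on $B$.
\end{itemize}
\end{theorem}

By (a), no linear combination of the coefficients is identified. By (b), the ambiguity shrinks quickly with $k$ when the total effect is bounded.

We turn to efficiency. Besides (\ref{split}), there are the familiar \emph{calibration functions}
\begin{equation}\label{calib}
(\rho_S-\rho_T)\,h(Y,Z,X_T),\qquad T\subseteq S\in\D .
\end{equation}
Those with $T=\emptyset$ bring in the phase-I data. Lemma \ref{ortho} shows that (\ref{split}) and (\ref{calib}) generate all unbiased estimating functions. List them as $m_1,m_2,\dots$, with $h$ running through the monomials in its arguments. Let $K=K_N\to\infty$ at any rate, put $M=(m_1,m_2/2,\dots,m_K/K)^\top$, and let $\bar M(\theta)$ be its sample mean. We use GMM (Hansen, 1982) with a regularized weight matrix, as in Carrasco and Florens (2000).

\medskip\noindent\textbf{Algorithm:}
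\begin{itemize}
\item[(i)] Compute a $\sqrt N$-consistent initial estimate $\tilde\theta\in\Theta$, for example (\ref{sa}).
\item[(ii)] At $\tilde\theta$, compute $\hat\Gamma=-\partial\bar M/\partial\theta^\top$, the sample mean $\hat\Omega$ of $MM^\top$, and $\hat C=(\hat\Omega+N^{-1/5}I)^{-1}$.
\item[(iii)] Set $\hat\theta=\tilde\theta+(\hat\Gamma^\top\hat C\hat\Gamma)^{-1}\hat\Gamma^\top\hat C\bar M(\tilde\theta)$.
\end{itemize}

Let $\tilde\ell$ be the efficient score for $\theta$ when $F$ is unknown, and let $\I=E(\tilde\ell\tilde\ell^\top)$ be the efficient information.

\begin{theorem}[Semiparametric Efficiency]\label{efficiency}
Let $\D$ be any design and assume (RC1)--(RC4). If $\I$ is nonsingular and $\tilde\theta$ is $\sqrt N$-consistent, then
\[
\sqrt N(\hat\theta-\theta_0)=\frac1{\sqrt N}\sum_{i=1}^N\I^{-1}\tilde\ell(O_i)+o_p(1)\xrightarrow{D}N(0,\I^{-1}),
\qquad \hat\Gamma^\top\hat C\hat\Gamma\xrightarrow{P}\I .
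\]
Both hypotheses hold for $\D_k$ with $k\ge\lceil p/2\rceil+1$ and $\tilde\theta$ given by (\ref{sa}).
\end{theorem}

Thus $\hat\theta$ is regular and efficient. It requires no smoothness of $F$ and no stratification of the phase-I data.

\subsection{General Link Functions}
Now let $\mu$ in (\ref{model}) be analytic. We say that $\D$ \emph{splits} $\mu$ if there are distinct $\lambda_1,\dots,\lambda_m\in\mathbb C$, integers $n_i\ge0$ and disjoint sets $C_1,\dots,C_m\subseteq[p]$ such that
\begin{itemize}
\item[(i)] $\mu G=H$ for some $G\not\equiv0$ and $H$ in the span of $\{t^ae^{\lambda_it}:0\le a\le n_i,\ i\le m\}$;
\item[(ii)] for each $i$, every $S\subseteq[p]$ with $|S\cap C_i|\le n_i$ belongs to $\D$.
\end{itemize}
Functions of the form in (i) are called exponential polynomials. For the logit link one can take $G=1+e^t$ and $H=e^t$. Condition (ii) then says that two sets of the design cover $[p]$.

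Let $\mathcal F$ be the set of densities of $(Z_2,\dots,Z_q,X)$ on the cube that are bounded away from zero and infinity, with the supremum norm.

\begin{theorem}[Classification of Links and Designs]\label{links}
Let $[p]\notin\D$, and assume (RC2), (RC4) and (RC5).
\begin{itemize}
\item[(a)] Suppose $\D$ splits $\mu$. Then for all densities in an open dense subset of $\mathcal F$, $\I$ is nonsingular and a GMM estimator based on finitely many explicit moments is $\sqrt N$-consistent and asymptotically normal.
\item[(b)] Suppose $\D$ does not split $\mu$. Then $\I=0$ for every $f\in\mathcal F$. No nonzero linear combination of the coefficients can be estimated at rate $N^{-1/2}$ uniformly over any neighbourhood of $(\theta_0,f)$.
\end{itemize}
\end{theorem}

\section{Application to Standard Links and Designs}
Let $k_\mu(p)$ be the smallest $k<p$ for which $\D_k$ splits $\mu$, or $p$ if there is none. By Theorem \ref{links}, this is the number of covariates per subject needed for regular estimation at a generic density. Let $m(\mu)$ be the smallest number of exponents in a representation (i), with $m(\mu)=\infty$ if there is none.

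\begin{corollary}\label{fractions}
For $k<p$, $\D_k$ splits $\mu$ if and only if some representation (i) has $m(p-k)+\sum_in_i\le p$. Hence
\[
\lim_{p\to\infty}\frac{k_\mu(p)}p=1-\frac1{m(\mu)} ,
\]
and the values for standard links are those in Table \ref{tab}.
\end{corollary}

\begin{table}[h]
\centering
\caption{Number of covariates that must be measured together}\label{tab}
\medskip
\begin{tabular}{lccc}
\hline\hline
Model & $m(\mu)$ & $k_\mu(p)$ & $k_\mu(20)$\\ \hline
Linear risk $t$; linear odds $t/(1+t)$ & 1 & 1 & 1\\
Logistic; log-linear risk $e^t$ & 2 & $\lceil p/2\rceil$ & 10\\
Power logistic $\expit(t)^s$, integer $s\ge2$ & $s+1$ & $\lceil sp/(s+1)\rceil$ & 14 for $s=2$\\
Probit; complementary log-log; Cauchy & $\infty$ & $p$ & 20\\ \hline
\end{tabular}
\end{table}

Consider a logistic model with 20 biomarkers, all with nonzero effects, and a continuous phase-I covariate such as age. Under our conditions, nine assays per specimen identify no coefficient. Ten identify all coefficients for generic covariate densities, and eleven do so for every full-rank distribution. Under a probit model, even nineteen leave the information at zero.

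Only a few versions of a questionnaire are needed. Divide the covariates into $2s$ blocks, and let $S$ be the union of the first $s$. Use the $2s$ versions that consist of $S$ or $S^c$ together with one further block. Then $U_S$ is available, and inequality (\ref{mono}) below gives identification for every full-rank $F$.

\section{Discussion}
In this article, we have shown that efficient logistic regression needs neither complete cases nor a model for the covariates. Identification at a regular distribution with nonzero effects requires two observed sets that together contain all covariates. Slightly more than half of the covariates per subject is enough for every full-rank distribution.

Identification here comes from the regression model, and Theorem \ref{links} shows how strongly it depends on the link. Sensitivity to misspecification therefore deserves study. Our results concern bounded covariates, known selection probabilities and a predictor without interactions among the expensive covariates. For links other than the logit, we have proved that the information is zero below the threshold, which is weaker than a failure of identification. The constant in Theorem \ref{threshold}(b) is not optimized, and we have not examined finite-sample performance numerically. The corresponding threshold for Cox regression is left open.

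\appendix
\section*{Appendix}
\emph{Regularity Conditions}
\begin{itemize}
\item[(RC1):] $\theta_0\in\Theta$, a known compact convex subset of $\{\|\theta\|_1\le B\}$, and $E(WW^\top)\succeq\kappa I$ for a known $\kappa>0$.
\item[(RC2):] For each $S\in\D$, $\Pr(S\subseteq R\mid Y,Z)$ is bounded away from zero.
\item[(RC3):] $F$ has a density $f$, bounded away from zero and infinity, with respect to a product of probability measures $\nu=\nu_Z\otimes\nu_1\otimes\dots\otimes\nu_p$. None of $\nu_1,\dots,\nu_p$ is a point mass. This is what we mean by a regular distribution.
\item[(RC4):] $\beta_{0j}\ne0$ for all $j$.
\item[(RC5):] $q\ge2$ and $F$ has a density in $\mathcal F$. The point $\theta_0$ is interior to a compact set $\Theta$ on which $\beta\neq0$. The function $\mu$ is real analytic, with $0<\mu<1$ and $\mu'>0$, on an open interval containing all values of $\eta_\theta$ for $\theta\in\Theta$.
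\end{itemize}
Condition (RC5) implies (RC3) with $\nu$ uniform.

\section*{Supplementary Material}
\subsection*{Two lemmas}
Fix $\nu$ as in (RC3). Let $V$ be the space of sums $\sum_{S\in\D}\phi_S(z,x_S)$ with each $\phi_S\in L^2(\nu)$. Call a function \emph{invisible} if it is orthogonal to $V$, that is, if its $(z,x_S)$-marginal vanishes for every $S\in\D$. Write $f_y(w)=f(w)\Pr(Y=y\mid w)$. The logistic model says that $f_1=e^{\eta_\theta}f_0$. Two pairs are equivalent exactly when $f_0-f_0^*$ and $f_1-f_1^*$ are invisible.

We use an oblique version of the decomposition of Hoeffding (1948). Fix $\theta$ with all $\beta_j\ne0$. Let $u_j=e^{\beta_jx_j}$ have mean $\bar u_j$ and variance $s_j^2>0$ under $\nu_j$, and put $a_j=1-\bar u_j(u_j-\bar u_j)/s_j^2$. Then
\begin{equation}\label{dual}
\int a_j\,d\nu_j=1,\qquad\int a_ju_j\,d\nu_j=0 .
\end{equation}
Define the commuting bounded operators $E_j\phi=\int\phi\,a_j\,d\nu_j$, and let
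\[
\Pi_T=\prod_{j\in T}(I-E_j)\prod_{j\notin T}E_j .
\]
Then $\sum_T\Pi_T=I$, and $\Pi_T\phi$ depends only on $(z,x_T)$. If $\phi$ depends only on $(z,x_S)$, then $\Pi_T\phi=0$ unless $T\subseteq S$.

\begin{lemma}\label{tensor}\mbox{}
\begin{itemize}
\item[(i)] Every element of $V\cap e^{\eta_\theta}V$ is a sum of functions $u_{S^c}h(z,x_{S\cap T})$, with $h\in L^2(\nu)$, $S,T\in\D$ and $S\cup T=[p]$.
\item[(ii)] If no two sets in $\D$ cover $[p]$, then every bounded $\sigma$ can be written as $\sigma'+\sigma''$, where $\sigma'$ and $e^{\eta_\theta}\sigma''$ are invisible and $\|\sigma'\|_\infty\le\|\sigma\|_\infty\prod_j(1+2\|a_j\|_\infty)$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} (i) Let $v\in V$ and $v=\sum_{S\in\D}e^{\eta_\theta}\phi_S$. Since $v\in V$,
\[
v=\sum_{T\in\D}\Pi_Tv=\sum_{S,T\in\D}\Pi_T(e^{\eta_\theta}\phi_S).
\]
For $j\notin S$, the function $e^{\eta_\theta}\phi_S$ depends on $x_j$ only through the factor $u_j$, so $E_j$ annihilates it. Hence the $(S,T)$ term is zero unless $S^c\subseteq T$. In that case the operators $I-E_j$ with $j\in S^c$ leave the factor $u_{S^c}$ unchanged, and the others produce a function of $(z,x_{S\cap T})$.

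(ii) The adjoint of $E_j$ is $E_j^*\sigma=a_j\int\sigma\,d\nu_j$. By (\ref{dual}), $\Pi_T^*\sigma$ integrates to zero in $x_j$ for each $j\in T$, and $e^{\eta_\theta}\Pi_T^*\sigma$ does so for each $j\notin T$. So the former is invisible when $T\notin\D$, and the latter when $T^c\notin\D$. By hypothesis, $T\in\D$ implies $T^c\notin\D$. Take $\sigma'=\sum_{T\notin\D}\Pi_T^*\sigma$ and $\sigma''=\sum_{T\in\D}\Pi_T^*\sigma$. The bound follows from $\|E_j^*\sigma\|_\infty\le\|a_j\|_\infty\|\sigma\|_\infty$. \done

\medskip
For any link, the observed-data score for $\theta$ is
\[
\dot\ell=E\Big[\frac{\mu'(\eta_0)\{Y-\mu(\eta_0)\}}{\mu(\eta_0)\{1-\mu(\eta_0)\}}W\,\Big|\,O\Big].
\]
The nuisance scores are $E\{a(W)\mid O\}$ for bounded $a$ of mean zero. The mean-zero functions orthogonal to all nuisance scores form the space
\[
\mathcal U=\{\psi(O)\in L^2:E(\psi\mid W)=0\}
\]
of unbiased estimating functions. By definition, $\tilde\ell$ is the projection of $\dot\ell$ onto $\mathcal U$ (van der Vaart, 1998, Chapter 25).

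\begin{lemma}\label{ortho}
Assume (RC2) and (RC3).
\begin{itemize}
\item[(i)] For any link and any $\psi\in\mathcal U$, we have $E(\psi\mid Y,W)=g(W)\{Y-\mu(\eta_0)\}$, where $g\in V$ and $g\mu(\eta_0)\in V$. Moreover, $E(\psi\tilde\ell)=E(\psi\dot\ell)=E\{g\mu'(\eta_0)W\}$.
\item[(ii)] For the logit link under (RC4), $\mathcal U$ is the closed span of the functions (\ref{split}) and (\ref{calib}) at $\theta_0$ with monomial $h$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} (i) Write $\psi=\sum_{A\in\D}\one(R=A)\psi_A(Y,Z,X_A)$ and $\pi_A=\Pr(R=A\mid Y,Z)$. Then $\Psi(Y,W):=E(\psi\mid Y,W)=\sum_A\pi_A\psi_A$, and each term is square integrable. Hence $\Psi(0,\cdot)$ and $\Psi(1,\cdot)$ lie in $V$. Put $g=\Psi(1,\cdot)-\Psi(0,\cdot)$. The condition $E(\psi\mid W)=0$ says that $\Psi(0,\cdot)=-g\mu(\eta_0)$. The formula for $\dot\ell$ gives the last claim.

(ii) The listed functions belong to $\mathcal U$. Polynomials are dense in $L^2$ on a bounded set, so we may allow any square integrable $h$. Let $\psi\in\mathcal U$. For the logit link,
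\[
-\Psi(0,\cdot)=e^{\eta_0}\Psi(1,\cdot)\in V\cap e^{\eta_0}V .
\]
Expand this function by Lemma \ref{tensor}(i). The sum of the corresponding functions (\ref{split}) has conditional mean $\Psi$ given $(Y,W)$. After subtracting it, we may assume $\Psi=0$.

Any sum $\sum_{S\in\D}\rho_S\phi_S(Y,Z,X_S)$ with $\phi_S\in L^2$ and $\sum_S\phi_S=0$ is a sum of functions (\ref{calib}). Indeed, $\sum_S\Pi_T\phi_S=0$ for each $T$, so it equals $\sum_S\sum_{T\subseteq S}(\rho_S-\rho_T)\Pi_T\phi_S$. Now
\[
\psi=\sum_A\rho_A\pi_A\psi_A+\sum_A\{\one(R=A)-\rho_A\pi_A\}\psi_A .
\]
The first sum has the form just described. So does the second when the $\psi_A$ are bounded, because $\one(R=A)=\sum_{S\supseteq A}(-1)^{|S\setminus A|}\one(S\subseteq R)$ and its conditional mean given $(Y,W)$ is zero. In general, truncation of the $\psi_A$ shows that it is an $L^2$ limit of such sums. \done

\subsection*{Proof of Theorem \ref{threshold}}
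\textbf{Sufficiency.} Let $L=\eta_0-\eta_\theta$. Conditioning on $W$ gives
\begin{equation}\label{mean}
E\,U_S(O;\theta)=E\big[W\{1-\mu(\eta_0)\}u_{S^c}(e^L-1)\big].
\end{equation}
If $\theta$ and $\theta_0$ have $\ell_1$ norm at most $B$, then $1-\mu(\eta_0)\ge e^{-B}/2$, $u_{S^c}\ge e^{-B}$ and $L(e^L-1)\ge e^{-2B}L^2$. Therefore
\begin{equation}\label{mono}
(\theta_0-\theta)^\top E\,U_S(O;\theta)\ge c\|\theta-\theta_0\|^2,
\end{equation}
and the same holds for $U$. If $(\theta^*,F^*)$ is equivalent to $(\theta_0,F)$, then $E\,U_S(O;\theta^*)=0$. Taking $B$ large and $\kappa$ small in (\ref{mono}) gives $\theta^*=\theta_0$.

\medskip\noindent\textbf{Error bound.} The average of $\rho_{S\cup\{j\}}$ over $S$ vanishes unless $j\in R$. By symmetry it takes the same value for all $k$-sets $R$ containing $j$, and its conditional mean is one. It therefore equals $\one(j\in R)p/(k\pi)$. The same is true of the average of $\rho_{S^c\cup\{j\}}$. Likewise, the averages of $\rho_S$ and $\rho_{S^c}$ equal $\one(R\ne\emptyset)/\pi$. Since $p/k\le2$, we get $E\|U\|^2\le A:=2de^{2B}/\pi_0$ on $\Theta$.

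The rest is the standard argument (Nemirovski et al., 2009). Let $\delta_i=E\|\theta^{(i)}-\theta_0\|^2$. Projection does not increase the distance to $\theta_0$, so (\ref{mono}) gives
\[
\delta_i\le\Big(1-\frac2{i+1}\Big)\delta_{i-1}+\frac{A}{c^2(i+1)^2}.
\]
By induction, $\delta_i\le A/\{c^2(i+1)\}$ for $i\ge1$. This proves (b).

\medskip
For necessity, it is enough to treat $k=\lceil p/2\rceil$. We may take $Z=1$, since independent phase-I covariates with zero coefficients can be appended.

\medskip\noindent\textbf{Necessity for even $p$.} Here $2(k-1)<p-1$. Apply Theorem \ref{failure}(a), which is proved independently below, to $p-1$ covariates on $\{-1,1\}$. It gives two logistic laws $P^+$ and $P^-$ of full support, with equal slopes and intercepts $\pm\epsilon\ne0$, that are equivalent under $\D_{k-1}$. Let $X_p$ be a fair sign. Given $X_p=\pm1$, draw the other variables from $P^\pm$ in one model and from $P^\mp$ in the other. Both models are logistic and full-rank, with $\beta_p=\epsilon$ and $\beta_p=-\epsilon$. Marginals that omit $X_p$ come from $(P^++P^-)/2$ in both. Marginals that include $X_p$ involve at most $k-1$ other covariates, so they also agree.

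\medskip\noindent\textbf{Necessity for odd $p$.} Write $p=2r+1$ and $k=r+1$, where $r\ge2$. We work on the grid $\{0,1,2,3\}^p$ with uniform $\nu$, and rescale afterwards. Let $\alpha=0$ and $\beta_j=\log a$ for a large $a$, and put $L(x)=\sum_jx_j-r-7/2$.

\emph{Claim: there is a function $\sigma$, orthogonal to $V\cap e^{\eta_\theta}V$, with $\sigma L>0$ on the whole grid.}

Granting this, finite-dimensional linear algebra gives $\sigma=\sigma'+\sigma''$ with $\sigma'$ and $e^{\eta_\theta}\sigma''$ invisible. Define
\[
f_0^*=\frac{\sigma}{e^{\epsilon L}-1},\qquad f_1^*=e^{\eta_\theta+\epsilon L}f_0^*,\qquad
f_0=f_0^*+\sigma',\qquad f_1=e^{\eta_\theta}f_0 .
\]
As $\epsilon\downarrow0$, $f_0^*\to\infty$ at every grid point, so all four functions are positive for small $\epsilon$. Also $f_0-f_0^*=\sigma'$ and $f_1^*-f_1=e^{\eta_\theta}\sigma''$. After division by their common total mass, these are equivalent full-rank logistic laws with different parameters.

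To prove the claim, note that by Lemma \ref{tensor}(i) it suffices to make $\sigma$ orthogonal to all $u_Ah(x_j)$ with $|A|=r$ and $j\notin A$. This holds if the polynomial $\sum_x\sigma(x)\prod_jt_j^{x_j}$ vanishes whenever $r$ of its variables equal $a$ and $r$ others equal $1$. Let $\es_i$ be the elementary symmetric polynomials in $t_1,\dots,t_p$. We define $\sigma$ by taking this polynomial to be
\[
\sum_{0\le i,j,l\le p}s_{ijl}\,c_{ijl}\,\es_i\es_j\es_l,\qquad
s_{ijl}=\begin{cases}+1,&i+j+l\ge r+4,\\-1,&i+j+l\le r+3,\end{cases}
\]
with all $c_{ijl}>0$. Each monomial with exponents at most three occurs in some product $\es_i\es_j\es_l$, so $\sigma L>0$.

Let $Q_i(v)$ be $\es_i(av,a,\dots,a,1,\dots,1)$, with $r$ copies each of $a$ and $1$, normalized so that $Q_i(1)=1$. It has degree at most one. By symmetry, we need only a strictly positive combination of the polynomials $s_{ijl}Q_iQ_jQ_l$ to vanish. Stiemke's lemma states that finitely many vectors have a vanishing strictly positive combination unless some linear functional is nonnegative on all of them and positive on at least one.

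Suppose that such functionals on the cubics exist along a sequence $a\to\infty$. Comparison of leading powers of $a$ shows that $Q_i$ converges to
\[
\bar Q_i(v)=\frac{iv+r+1-i}{r+1}\quad(i\le r),\qquad \bar Q_i(v)=v\quad(i\ge r+1).
\]
Normalizing and passing to a subsequence, we obtain a functional $\Lambda\ne0$ with $s_{ijl}\Lambda(\bar Q_i\bar Q_j\bar Q_l)\ge0$ for all triples. Since $r+3\le p$, the following pairs of triples are available:
\[
(0,1,r+2),\ (0,1,r+3);\qquad(0,2,r+1),\ (0,2,r+2);\qquad(1,1,r+1),\ (1,1,r+2).
\]
In each pair the products are equal and the signs are opposite. So $\Lambda$ vanishes on $v\bar Q_1$, $v\bar Q_2$ and $v\bar Q_1^2$, which span the cubics that vanish at zero. Hence $\Lambda$ is a multiple of evaluation at zero. But the triples $(1,2,r)$ and $(2,2,r)$ have opposite signs, and both products are positive at zero. This forces $\Lambda=0$, a contradiction. The claim therefore holds for all large $a$. \done

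\subsection*{Proof of Theorem \ref{failure}}
\textbf{Part (a).} Let $\eta^*=\eta_{\theta^*}$. Apply Lemma \ref{tensor}(ii) at $\theta^*$ to $\sigma=f_0(e^{\eta_0-\eta^*}-1)$, and put
\[
f_0^*=f_0+\sigma',\qquad f_1^*=e^{\eta^*}f_0^*=f_1-e^{\eta^*}\sigma'' .
\]
Both differ from $f_0$ and $f_1$ by invisible functions, so in particular the total mass is one. The norms $\|a_j\|_\infty$ are bounded for $\theta^*$ near $\theta_0$, and hence $\|\sigma'\|_\infty=O(\|\theta^*-\theta_0\|)$. Thus $f_0^*$ is bounded away from zero and infinity for all $\theta^*$ near $\theta_0$.

\medskip\noindent\textbf{Lower bound in (b).} Apply this construction to $n=2k+1$ independent fair signs, with $Z=1$, $\alpha=0$ and all $\beta_j=b=B/(2n)$. Obtain $\theta^*$ by increasing $\beta_1$ by
\[
\delta=e^{-B}(5+2/b)^{-n}/16\le b .
\]
Here $a_j=1-x_j\coth\beta_j^*$, so $\|a_j\|_\infty\le2+1/b$. Since $\|\sigma\|_\infty\le2\delta$, we get $|\sigma'|\le e^{-B}/8\le f_0/4$. Hence $f^*\ge\frac34e^{-\delta}\ge\frac12$. Append the remaining covariates as independent fair signs with zero coefficients. Both second-moment matrices are at least $\frac12I$. So $\Delta(k,p)\ge\delta$, and $\log\delta=-2k\log k+O(k)$.

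\medskip\noindent\textbf{Upper bound in (b).} As $\Delta\le2B$, we may assume that $k$ is large. Put $r=k-1$. The classical Pad\'e formula for the exponential states that
\[
\varepsilon(t):=e^tP(-t)-P(t)=\frac{(-1)^rt^{2r+1}}{(2r)!}\int_0^1s^r(1-s)^re^{st}\,ds,\qquad
P(t)=\sum_{i=0}^r\frac{\binom ri}{\binom{2r}i}\frac{t^i}{i!}.
\]
The ratio of binomial coefficients is at most $2^{-i}$ and tends to $2^{-i}$. So $P(t)\to e^{t/2}$ uniformly on $[-B,B]$.

Take equivalent pairs, with expectations $E$ and $E^*$. Let $t=\beta^\top X$ and $L=\eta_{\theta^*}-\eta_\theta$. The function
\[
L\{Ye^{-\alpha^\top Z}P(-t)-(1-Y)P(t)\}
\]
is a polynomial of degree at most $k$ in $X$, so it has the same mean under both pairs. This gives
\[
E^*\big[(1-Y)L(e^L-1)e^tP(-t)\big]=(E-E^*)\big[(1-Y)L\,\varepsilon(t)\big].
\]
Also $EL^2=E^*L^2$. The left side is at least $c_BEL^2$, where $c_B>0$ depends only on $B$. The right side is at most $2(EL^2)^{1/2}e^BB^{2r+1}/(2r)!$. Since $\|\theta-\theta^*\|^2\le2EL^2$, Stirling's formula completes the proof. \done

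\subsection*{Proof of Theorem \ref{efficiency}}
Monomials are bounded by one and $\sum_ll^{-2}<\infty$. So $M$ and its first two derivatives are bounded in Euclidean norm, uniformly in $K$ and $\theta\in\Theta$. At $\theta_0$, let $\Omega=E(MM^\top)$ and $\Gamma=-E(\partial M/\partial\theta^\top)$. By Chebyshev's inequality and the $\sqrt N$-consistency of $\tilde\theta$, the Frobenius norms of $\bar M(\theta_0)$, $\hat\Omega-\Omega$ and $\hat\Gamma-\Gamma$ are $O_p(N^{-1/2})$. Differentiating $E_\theta M(O;\theta)=0$ gives $\Gamma=E(M\dot\ell^\top)=E(M\tilde\ell^\top)$.

Let $\tau=N^{-1/5}$. The matrix $b=(\Omega+\tau I)^{-1}\Gamma$ minimizes
\[
E\|\tilde\ell-b^\top M\|^2+\tau\|b\|^2 .
\]
By Lemma \ref{ortho}(ii), $\tilde\ell$ is approximated arbitrarily well by fixed finite combinations of the $m_l$. Since $K\to\infty$ and $\tau\to0$, the minimum tends to zero. Hence $b^\top M\to\tilde\ell$ in $L^2$, $b^\top\Gamma\to\I$ and $\|b\|=o(N^{1/10})$.

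For $\hat b=\hat C\hat\Gamma$, the resolvent identity gives $\|\hat b-b\|=O_p(\tau^{-2}N^{-1/2})=o_p(1)$. Consequently $\hat b^\top\hat\Gamma\xrightarrow{P}\I$, and
\[
\sqrt N\,\hat b^\top\bar M(\theta_0)=\sqrt N\,b^\top\bar M(\theta_0)+o_p(1)=N^{-1/2}\sum_i\tilde\ell(O_i)+o_p(1).
\]
By Taylor expansion, $\bar M(\tilde\theta)=\bar M(\theta_0)-\hat\Gamma(\tilde\theta-\theta_0)+O_p(N^{-1})$. Thus
\[
\hat\theta-\theta_0=(\hat b^\top\hat\Gamma)^{-1}\hat b^\top\bar M(\theta_0)+O_p(N^{-9/10}),
\]
which proves the expansion.

For $\D_k$ with $k\ge\lceil p/2\rceil+1$, $U$ is bounded under (RC2). The proof of Theorem \ref{threshold}(b) then shows that $\tilde\theta$ is $\sqrt N$-consistent. The components of $U_S(O;\theta_0)$ lie in $\mathcal U$, and differentiation of (\ref{mean}) gives
\[
E(U_S\tilde\ell^\top)=E\big[\{1-\mu(\eta_0)\}u_{S^c}WW^\top\big].
\]
This matrix is nonsingular, and therefore so is $\I$. \done

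\subsection*{Proof of Theorem \ref{links}}
\textbf{Construction of the moments in (a).} Define
\[
g_\theta(W)=\exp\Big(-\sum_i\lambda_i\beta_{C_i}^\top X_{C_i}\Big)G(\eta_\theta).
\]
Then $g_\theta\{Y-\mu(\eta_\theta)\}$ is the same exponential multiplied by $YG(\eta_\theta)-H(\eta_\theta)$. In a term $\eta_\theta^ae^{\lambda_i\eta_\theta}$ of $G$ or $H$, the two exponentials combine to a function free of $X_{C_i}$. Each monomial of $\eta_\theta^a$ involves at most $n_i$ covariates in $C_i$. By (ii), we obtain
\[
g_\theta\{Y-\mu(\eta_\theta)\}=\sum_{S\in\D}\phi_S(Y,Z,X_S;\theta)
\]
with smooth $\phi_S$. As moments, take the real and imaginary parts of $Z_2^l\sum_S\rho_S\phi_S$ for $l=0,\dots,d$. Their means are those of
\[
J_l(\theta,f)=\int z_2^l\,g_\theta\,\{\mu(\eta_0)-\mu(\eta_\theta)\}f\,d\nu .
\]

\noindent\textbf{Generic identification.} Choose $d$ linearly independent values of $W$ with distinct $z_2$ at which $g_{\theta_0}\ne0$. Under the uniform measure on these points, the complex Jacobian of $(J_0,\dots,J_{d-1})$ at $\theta_0$ is a product of a Vandermonde matrix, a diagonal matrix and the matrix of the points. All three are nonsingular. By approximation, the determinant is nonzero for some $\bar f\in\mathcal F$. Along the segment from any $f$ to $\bar f$ it is a nonzero polynomial. So the Jacobian has full rank on an open dense subset of $\mathcal F$.

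Fix $f$ in this subset. By Taylor's theorem there is a $\delta>0$ such that, for all densities near $f$, $\theta_0$ is the only root of $J$ within distance $\delta$ of $\theta_0$. Let $\Theta_\delta=\{\theta\in\Theta:\|\theta-\theta_0\|\ge\delta\}$. For $\theta\in\Theta_\delta$, the real or imaginary part of $g_\theta\{\mu(\eta_0)-\mu(\eta_\theta)\}$ is a nonzero analytic function. Hence the linear map $v\mapsto J(\theta,v)$ on bounded real functions has real rank at least $d+1$. By compactness, one finite-dimensional space $\mathcal V$ of bounded functions achieves this rank for all $\theta$ near $\Theta_\delta$.

The solutions $(\theta,v)$ of $J(\theta,f+v)=0$ with $\theta\in\Theta_\delta$ thus lie locally in submanifolds of $\mathbb R^d\times\mathcal V$ of dimension $\dim\mathcal V-1$. Their projection on $\mathcal V$ has measure zero. So for arbitrarily small $v$, the normalized density proportional to $f+v$ has no root in $\Theta_\delta$. This property is open, by compactness.

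On an open dense set, therefore, the moments are bounded and smooth, $\theta_0$ is their unique root in $\Theta$, and their Jacobian has full rank. Under these conditions GMM with identity weights is consistent and asymptotically normal (Newey and McFadden, 1994, Theorems 2.6 and 3.4). The moments lie in $\mathcal U$ at $\theta_0$, and their covariance with $\tilde\ell$ is minus their Jacobian. Hence $\I$ is nonsingular.

\medskip\noindent\textbf{Reduction of (b) to differential equations.} Suppose $\I\ne0$. We show that $\D$ splits $\mu$. Lemma \ref{ortho}(i), applied to a nonzero component of $\tilde\ell$, gives $g\ne0$ with $g\in V$ and $g\mu(\eta_0)\in V$. Fix a $z$ at which the section of $g$ is nonzero and both decompositions hold in $L^2$. Change variables to $t_j=\beta_{0j}x_j$, adding $\alpha_0^\top z$ to $t_1$, so that $\eta_0=s:=\sum_jt_j$.

Convolve $g$ with a smooth probability density of small support in the hyperplane $\sum_jt_j=0$. This operation commutes with multiplication by $\mu(s)$. Each $S\in\D$ omits some coordinate, and the other $p-1$ coordinates parametrize the hyperplane. So the operation turns a function of $t_S$ into a smooth function of $t_S$. We may therefore assume, on a slightly smaller open box, that $g$ is smooth and nonzero.

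Use coordinates $s$ and $v=(t_1,\dots,t_{p-1})$, and write $D=\partial_s$. Then $\partial_{t_j}=D+\partial_{v_j}$ for $j<p$, and $\partial_{t_p}=D$. Let $P_T(D,\xi)=\prod_{j\in T}(D+\xi_j)$, where $\xi=(\xi_1,\dots,\xi_{p-1})$ and $\xi_p=0$. No $T\notin\D$ is contained in a member of $\D$, so
\begin{equation}\label{pde}
P_T(D,\partial_v)\,g=0,\qquad P_T(D,\partial_v)(\mu g)=0\qquad(T\notin\D).
\end{equation}

\noindent\textbf{An exponential solution.} We show that (\ref{pde}) has a nonzero solution of the form $e^{\xi^\top v}G(s)$. The argument adapts the classical use of the Nullstellensatz for systems with constant coefficients.

Choose $s_0$ with $g(s_0,\cdot)\not\equiv0$, and let $\gamma(v)=(g,Dg,\dots,D^{p-1}g)^\top(s_0,v)$. The polynomial $P_{[p]}$ is monic of degree $p$ in $D$, and $[p]\notin\D$. Division by it gives $D^lg(s_0,\cdot)=r_l(\partial_v)\gamma$ for every $l$, where $r_l$ is a row of $p$ polynomials. Differentiate each equation in (\ref{pde}) any number of times in $s$, expand by Leibniz's rule, and set $s=s_0$. Each resulting equation reads $r(\partial_v)\gamma=0$ for a polynomial row $r$. Let $\mathcal R$ be the collection of all these rows.

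Suppose that the vectors $r(\xi)$, $r\in\mathcal R$, had rank $p$ at every $\xi\in\mathbb C^{p-1}$. Their $p\times p$ minors would have no common zero, so by Hilbert's Nullstellensatz they would generate the unit ideal. Multiplication by the adjugate matrix shows that each minor, as a differential operator, annihilates $\gamma$. This would give $\gamma=0$, a contradiction.

Hence there are $\xi$ and a nonzero $\gamma_0\in\mathbb C^p$ with $r(\xi)\gamma_0=0$ for all $r\in\mathcal R$. Let $G$ solve $P_{[p]}(D,\xi)G=0$ with initial data $\gamma_0$ at $s_0$, and put $H=\mu G$. The computation that produced $\mathcal R$ applies equally with $\xi$ in place of $\partial_v$. It shows that all derivatives of $P_T(D,\xi)G$ and $P_T(D,\xi)H$ vanish at $s_0$, for every $T\notin\D$. By analyticity, these functions vanish identically.

Taking $T=[p]$ shows that $G$ and $H$ are exponential polynomials. Let $\lambda_i$ be the exponents that occur in either, let $n_i$ be the highest power of $s$ that accompanies $\lambda_i$, and put $C_i=\{j:\xi_j=-\lambda_i\}$. For $T\notin\D$, the multiplicity of $\lambda_i$ as a root of $P_T(\cdot,\xi)$ is $|T\cap C_i|$, and it must exceed $n_i$. This is condition (ii), so $\D$ splits $\mu$.

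\medskip\noindent\textbf{Impossibility of the rate $N^{-1/2}$.} Let $\I=0$, and fix $b\ne0$ and $\epsilon>0$. There is a bounded mean-zero $a(W)$ with $\|b^\top\dot\ell-E(a\mid O)\|_{L^2}<\epsilon$. The smooth submodel $\{\theta_0+tb,\ f(1-ta)\}$ has Fisher information less than $\epsilon^2$ at zero. For large $N$, the Kullback--Leibler divergence between the samples at $t=0$ and $t=1/(\epsilon\sqrt N)$ is at most $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. So under one of the two, any estimator of $b^\top\theta$ errs by at least $\|b\|^2/(2\epsilon\sqrt N)$ with probability at least $1/4$. Since $\epsilon$ is arbitrary, the result follows. \done

\subsection*{Proof of Corollary \ref{fractions}}
For $\D_k$ with $k<p$, condition (ii) says that $|C_i|\ge p-k+n_i$. Disjoint sets of these sizes exist exactly when $m(p-k)+\sum_in_i\le p$. Every representation thus needs $k\ge\{1-1/m(\mu)\}p$, and a fixed representation with $m(\mu)$ exponents attains this up to a constant. This gives the limit.

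A link has $m(\mu)=1$ exactly when it is rational, and then $n_1\ge1$ since $\mu$ is not constant. The first two rows of Table \ref{tab} follow from the evident representations.

For $\expit^s$, the choice $G=(1+e^t)^s$ and $H=e^{st}$ has $m=s+1$ and all $n_i=0$. In any representation, $Ge^{st}=H(1+e^t)^s$, so $G$ has zeros of order at least $s$ at all odd multiples of $\pi\sqrt{-1}$. Suppose that $G$ were a sum of at most $s$ nonzero terms $P_i(t)e^{\lambda_it}$ with polynomials $P_i$. Their Wronskian would vanish at all these points. But it is an exponential times a nonzero polynomial. Hence $m\ge s+1$.

Finally, any representation gives $\mu'G^2=H'G-HG'$. For the probit and complementary log-log links, the left side is nonzero and decays faster than every exponential as $t\to\infty$. Its Laplace transform on $(0,\infty)$ is therefore entire. The transform of the right side is a nonzero rational function that vanishes at infinity, a contradiction. For the Cauchy link, $\mu'=1/\{\pi(1+t^2)\}$ has nonzero residues, so it is not the derivative of a meromorphic function $H/G$. \done

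\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Berrett, T. B. (2024). Efficient estimation with incomplete data via generalised ANOVA decompositions. arXiv:2409.05729.
\item Birkendorf, A., Dichterman, E., Jackson, J., Klasner, N. and Simon, H. U. (1998). On restricted-focus-of-attention learnability of Boolean functions. \emph{Machine Learning} 30, 89--123.
\item Bullins, B., Hazan, E. and Koren, T. (2016). The limits of learning with missing data. \emph{Advances in Neural Information Processing Systems} 29.
\item Carrasco, M. and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16, 797--834.
\item Chamberlain, G. (2010). Binary response models for panel data: identification and information. \emph{Econometrica} 78, 159--168.
\item Chatterjee, N. and Li, Y. (2010). Inference in semiparametric regression models under partial questionnaire design and nonmonotone missing data. \emph{J. Amer. Statist. Assoc.} 105, 787--797.
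\item Graham, E., Carone, M. and Rotnitzky, A. (2024). Towards a unified theory for semiparametric data fusion with individual-level data. arXiv:2409.09973.
\item Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica} 50, 1029--1054.
\item Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.
\item Huang, Y. and Wang, C. Y. (2001). Consistent functional methods for logistic regression with errors in covariates. \emph{J. Amer. Statist. Assoc.} 96, 1469--1482.
\item Kundu, P. and Chatterjee, N. (2019). Analysis of two-phase studies using generalized method of moments. arXiv:1910.11991.
\item Kundu, P., Tang, R. and Chatterjee, N. (2019). Generalized meta-analysis for multiple regression models across studies with disparate covariate information. \emph{Biometrika} 106, 567--585.
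\item Nemirovski, A., Juditsky, A., Lan, G. and Shapiro, A. (2009). Robust stochastic approximation approach to stochastic programming. \emph{SIAM J. Optim.} 19, 1574--1609.
\item Newey, W. K. and McFadden, D. (1994). Large sample estimation and hypothesis testing. \emph{Handbook of Econometrics} 4, 2111--2245.
\item Raghunathan, T. E. and Grizzle, J. E. (1995). A split questionnaire survey design. \emph{J. Amer. Statist. Assoc.} 90, 54--63.
\item Ray Choudhury, J., Verchand, K. A., Samworth, R. J. and Pananjady, A. (2026). Assumption-lean logistic regression with missing covariates. arXiv:2610.07292.
\item Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{J. Amer. Statist. Assoc.} 89, 846--866.
\item Tao, R., Zeng, D. and Lin, D. Y. (2017). Efficient semiparametric inference under two-phase sampling, with applications to genetic association studies. \emph{J. Amer. Statist. Assoc.} 112, 1468--1476.
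\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item Wacholder, S., Carroll, R. J., Pee, D. and Gail, M. H. (1994). The partial questionnaire design for case-control studies. \emph{Statistics in Medicine} 13, 623--634.
\end{list}}

\end{document}
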